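\documentclass[fontsize=12pt,a4paper,headings=normal,leqno,
parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{\Large Rapid oscillations as almost global attractors:\\
Pyragas control without control-induced dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the controlled delay equation
$$\dot x(t)=\lambda f(x(t-1))+u(t)$$
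with an odd soft spring nonlinearity $f$. For $u=0$, a branch of rapidly
oscillating solutions of minimal period $p_k=4/(2k+1)$ bifurcates from zero
with $k$ unstable Floquet multipliers. Fiedler and Schneider stabilized the
small orbits of this branch, for large $k$, by a multiple of the noninvasive
signal $x(t)+x(t-p_k/2)$. Their gain must lie in a very short interval, and the
stability is local.

We prove a global result. Pass the same signal through one linear first order
filter with constant coefficients. Then, for increasing $f$, any $k\ge1$ and any
amplitude, the control tends to zero along \emph{every} solution, and the orbit
of period $p_k$ attracts an \emph{open and dense} set of initial data. The gains
fill an unbounded region which depends only on $k$ and on a bound for
$|\lambda|$. Nonmonotone feedback, such as $f=\sin$, is covered in an explicit
parameter range. The filter can be traded for finitely many point delays.

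The proof applies to a class of systems whose periodic problem is variational,
including delay networks and forced Hamiltonian systems. There, every bounded
controlled solution approaches periodic solutions of the uncontrolled system,
and their unstable dimensions are given by an index which does not involve the
control.
\end{abstract}

\tableofcontents

\section{Introduction and main result}\label{sec:1}

Pyragas \cite{pyr92} proposed to stabilize an orbit of period $p$ of an ODE
$\dot x=\mathbf F(x)$ by passing to
\begin{equation}\label{eq:pyr}
\dot x(t)=\mathbf F(x(t))+\beta\,(x(t)-x(t-p)).
\end{equation}
The added term is \emph{noninvasive}: it is zero on the orbit, whose shape need
not be known. If the orbit changes sign after half a period, the signal
$x(t)+x(t-p/2)$ serves the same purpose \cite{nakue98}.

The mathematical theory of this method is mainly a theory of Floquet
multipliers. It contains the odd number limitation for forced systems
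\cite{nak97}, its failure for autonomous systems \cite{fie07}, and further
obstructions \cite{dws21}. Sieber \cite{sie16} showed that the extended scheme
of \cite{ssg94}, with time-periodic gains, stabilizes generic periodic orbits
locally. These results say nothing about solutions which start far from the
target. Yet the delay can create new attractors, on which the control never
switches off. Such attractors restrict the basin in experiments \cite{lbj04},
and chaos may survive next to a stabilized orbit \cite{yh06}. For a method
designed to find unknown orbits, the global question is therefore essential:
\emph{does the controlled system actually go to the target?}

We answer this question for the test problem of \cite{fiol16,fs17},
\begin{equation}\label{eq:plant}
\dot x(t)=\lambda f(x(t-1))+u(t).
\end{equation}
Let $f\in C^1(\R)$ be odd, with $f'(0)=1$, and suppose $f'$ vanishes on no
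interval. Let $x_0\le\infty$ be the first positive zero of $f$, and put
$\Phi(x):=\int_0^xf$. We call $f$ a \emph{soft spring} if
\begin{equation}\label{eq:soft}
\begin{aligned}
&f(x)/x\ \text{ decreases strictly on }(0,x_0),\qquad
\lim_{x\to\infty}f(x)/x=0,\\
&0\le\Phi\le\Phi(x_0)\ \text{ on }\R,\ \text{ in case }x_0<\infty.
\end{aligned}
\end{equation}
Examples are $\tanh x$, $\arctan x$, $x/(1+x^n)$ with even $n\ge2$, and $\sin x$.
Define
\begin{equation}
\omega_k:=(k+\tfrac12)\pi,\qquad
\lambda_k:=(-1)^{k+1}\omega_k,\qquad p_k:=2\pi/\omega_k .
\end{equation}
For $u=0$ and $\lambda/\lambda_k>1$ there is exactly one orbit $x_k$ of minimal
period $p_k$ with $x_k(t-p_k/2)=-x_k(t)$. This goes back to Kaplan and Yorke
\cite{ky74}; see section~\ref{sec:6}. The orbits are born at $\lambda_k$ with
unstable dimension $k$. For monotone negative feedback, an open and dense set of
solutions ends up oscillating slowly instead \cite{mpw94}.

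Fiedler and Oliva \cite{fiol16} stabilized small orbits $x_k$ by a control
$u(t)=b^{-1}w(t-\vartheta)$, where
\begin{equation}\label{eq:w}
w(t):=x(t)+x(t-p_k/2)
\end{equation}
and $\vartheta$ is near $1$. Fiedler and Schneider removed the offset.

\begin{thm}[\cite{fs17}]\label{thm:old}
Let $f\in C^3$ be odd, $f'(0)=1$, $f'''(0)<0$, and let $k$ be large. The control
$u=b^{-1}w$ stabilizes the small orbits $x_k$ near $\lambda=\lambda_k$ for $b$ in
a single interval. This interval is located at
$-\frac12\pi^2\omega_k^{-2}+O(\omega_k^{-3})$ and has length
$\pi^3\omega_k^{-3}+O(\omega_k^{-4})$.
\end{thm}

We keep the signal $w$ and subtract a running average of it:
\begin{equation}\label{eq:ctrl}
u=-\frac Kh\,\big(w-(1-ah)\,y\big),\qquad h\dot y=w-y .
\end{equation}
The constants $K,a,h$ are positive. We call \eqref{eq:ctrl} the \emph{filter
design}. For $ah=1$ it is the control of theorem~\ref{thm:old}, with $b=-h/K$.
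We work in the opposite regime
\begin{equation}\label{eq:region}
0<a\le\varepsilon_0,\qquad 0<h\le\varepsilon_0,\qquad Ka\ge1/\varepsilon_0 .
\end{equation}
In the \emph{pure delay design} there is no filter equation, and $y$ is replaced
by
\begin{equation}\label{eq:taps}
y_m(t):=\frac1{mh}\sum_{n=0}^{m^2}e^{-n/(mh)}\,w(t-n/m).
\end{equation}
Then $u$ is a finite sum of terms of the type used in \cite{fiol16}. Both designs
are linear, autonomous, and noninvasive on $x_k$ (with $y=0$). The phase space
$\cX$ consists of continuous histories of $x$ over the longest delay, together
with the value of $y$ in the filter design.

\begin{thm}\label{thm:main}
Fix $k\ge1$ and constants $L>0$, $\ell\ge0$ with
\begin{equation}\label{eq:three}
L\,\ell<3\,\omega_k^2 .
\end{equation}
There exists $\varepsilon_0>0$ such that the following holds for all gains
\eqref{eq:region}. Let $f$ be any soft spring, and let $\lambda$ be any parameter
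with the sign of $\lambda_k$ and with $-\ell\le|\lambda|f'\le L$. Consider the
closed loop \eqref{eq:plant}, \eqref{eq:w}, \eqref{eq:ctrl}.

(i) Along every solution, $u(t)\to0$. Every solution converges to zero, or to one
of finitely many periodic orbits of the uncontrolled equation. Their minimal
periods are $p_k/(4j+1)$, for the integers $j\ge0$ with
$(4j+1)\omega_k<|\lambda|$.

(ii) If $|\lambda|\le|\lambda_k|$, every solution converges to zero.

(iii) If $|\lambda|>|\lambda_k|$, the orbit $x_k$ is exponentially stable with
asymptotic phase, and its basin of attraction is open and dense in $\cX$.

The same is true for the pure delay design with $m\ge m_0$, where $m_0$ does not
depend on $f$ or $\lambda$.
\end{thm}

For increasing $f$ we have $0\le f'\le1$. We may then take $\ell=0$, and for $L$
any bound on $|\lambda|$, so \eqref{eq:three} is no restriction. For $f=\sin$,
claim (iii) applies whenever $1<\lambda/\lambda_k<\sqrt3$. The uncontrolled sine
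equation has infinitely many equilibria and, numerically, chaotic dynamics
\cite{spr07}. Under control, only zero and $x_k$ remain as limit sets. In general
the list in (i) cannot be shortened by any control which is linear in $w$,
because $w$ vanishes on each of its members.

The proof does not use nodal properties, and most of it works for systems
\begin{equation}\label{eq:sys}
\dot x(t)=Ax(t)+\sum_jB_j\nabla F\big(t-\tau_j,\,x(t-\tau_j)\big)+u(t),
\qquad x\in\R^N,
\end{equation}
with real matrices $A,B_j$ and finitely many delays $\tau_j\ge0$. Fix $q>0$ and a
sign $\iota=\pm1$, and put
\begin{equation}
w(t):=x(t)-\iota\,x(t-q).
\end{equation}
The sign $\iota=+1$ gives the original signal of \eqref{eq:pyr}. Functions with
$w\equiv0$ are called \emph{symmetric}. A \emph{symmetric solution} is a symmetric
function which solves \eqref{eq:sys} with $u=0$. A frequency $\nu\in\R$ is
\emph{resonant} if $e^{-i\nu q}=\iota$. Put
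\begin{equation}
B(s):=\sum_jB_je^{-s\tau_j},\qquad G_0(s):=(s-A)^{-1}B(s).
\end{equation}
We make two assumptions, with constants $L>0$ and $\ell,g_+,g_-\ge0$.
\begin{itemize}
\item[(A1)] The matrix $A$ is skew-symmetric. The potential $F$ and its first two
$x$-derivatives are continuous, $F(t+q,\iota x)=F(t,x)$, and
$-\ell\le\nabla^2F\le L$.
\item[(A2)] For each resonant $\nu$, the matrix $i\nu-A$ is invertible and
$G_0(i\nu)$ is Hermitian, with $-g_-\le G_0(i\nu)\le g_+$. Moreover
$L\ell g_+g_-<1$.
\end{itemize}
The Hermitian property says that symmetric solutions solve a variational problem;
compare \cite{gy05}. The last inequality is automatic for convex $F$, with
$\ell=0$. We call $\nabla F$ \emph{sublinear} if $\nabla F=o(|x|)$ at infinity,
uniformly in $t$. The control is \eqref{eq:ctrl}, with the filter equation
$h(\dot y-Ay)=w-y$. In \eqref{eq:taps} the weights become $e^{(A-1/h)n/m}$.

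For a symmetric solution $x_*$ put $\rho(t):=\nabla^2F(t,x_*(t))$. Let $d(\mu)$ be
the dimension of the space of symmetric functions $\xi$ with
\begin{equation}\label{eq:mu}
\dot\xi(t)=A\xi(t)+\mu\sum_jB_j\,(\rho\,\xi)(t-\tau_j),
\end{equation}
and define
\begin{equation}
\ind(x_*):=\sum_{0<\mu<1}d(\mu).
\end{equation}
For autonomous $F$, we call $x_*$ \emph{nondegenerate} if, at $\mu=1$, all these
$\xi$ are multiples of $\dot x_*$. The \emph{unstable dimension} $E(x_*)$ counts
the Floquet multipliers of the closed loop outside the unit circle, for the
period $2q$ and with algebraic multiplicity.

\begin{thm}\label{thm:sys}
Assume \emph{(A1), (A2)}. There exists $\varepsilon_0>0$, depending on $F$ only
through $L$ and $\ell$, such that the following holds for all gains
\eqref{eq:region}. It holds for the filter design, and for the pure delay design
with $m\ge m_0$, where $m_0$ again depends on $F$ only through $L,\ell$.

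(i) Along every solution which is bounded for $t\ge0$ we have $u(t)\to0$. The
translates $x(\cdot+2qn)$ are precompact for locally uniform convergence, and all
their limits for $n\to\infty$ are symmetric solutions. If $\nabla F$ is sublinear,
all solutions are bounded for $t\ge0$.

(ii) Every symmetric solution satisfies $E(x_*)=\ind(x_*)$. The only possible
multiplier on the unit circle is $1$. It is semisimple, of multiplicity $d(1)$.

(iii) Let $F$ be autonomous with sublinear gradient. Suppose there are finitely
many symmetric orbits, and that those of index zero are nondegenerate. Then
orbits of index zero exist, and they are exponentially stable. For the pure delay
design, the union of their basins is open and dense.
\end{thm}

The theorem covers networks $\dot x=B\nabla F(x(t-1))$ of any size, with symmetric
$B$, even convex $F$ of bounded Hessian, $q=p_k/2$ and $\iota=-1$. It also covers
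every $q$-periodic Hamiltonian system $\dot x=J\nabla H(t,x)$ with bounded
Hessian, for $\iota=+1$ and without any symmetry of $H$. Indeed choose a real
$\alpha\notin(2\pi/q)\mathbb Z$ with $\nabla^2H\ge\alpha$, and put $A=\alpha J$,
$B=J$, $F=H-\alpha|x|^2/2$. Then $F$ is convex, and
$G_0(i\nu)=(-i\nu J-\alpha)^{-1}$ is Hermitian.

The Hermitian property is essential to our proof. We make no claim about scalar
equations with damping or without oddness, such as Wright's equation. Nor do we
claim global attraction for the unfiltered control of theorem~\ref{thm:old}.

The closest global result known to us is due to Kiss and R\"ost \cite{kr17}. They
exclude chaos in the Mackey--Glass equation by steering solutions into a region of
monotone feedback, without selecting an orbit of the uncontrolled equation.
Rapid oscillations of large amplitude were stabilized locally in \cite{fie20},
for the Duffing oscillator. We know of no earlier theorem in which a linear,
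time-invariant, noninvasive delayed feedback makes an unstable periodic orbit
attract an open dense set.

Our tools have the following origins. The filter in \eqref{eq:ctrl} is a leaky
washout filter \cite{hla04}. For $h\to0$ it gives $u=-K(\dot w+aw)$, and Pyragas
control with derivative terms was proposed in \cite{vldw17}. Inequalities between
a monotone nonlinearity and its time shifts belong to the multiplier method of
Zames and Falb \cite{zf68}; see also \cite{alt13}. The design is guided by a formal
observation. For $a=h=0$ and large $K$, a slowly modulated symmetric profile $U$
obeys $Kq\,\partial_tU=-U+G_0\nabla F(U)$. This is a network with symmetric
weights, and such networks converge \cite{hop84}. The proofs below do not use this
limit.

The paper is arranged as follows. In section~\ref{sec:2} we formulate a frequency
condition and verify it for both designs. Its multiplier has a pole at every
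resonance, which only Hermitian $G_0$ can cancel. Section~\ref{sec:3} deduces that
$u\to0$. Section~\ref{sec:4} uses the same condition to count unstable
multipliers. Section~\ref{sec:5} shows that unstable orbits attract only a meager
set. In section~\ref{sec:6} we list the symmetric solutions of \eqref{eq:plant} and
estimate their indices. Section~\ref{sec:7} completes the proofs.

\section{The resonant frequency condition}\label{sec:2}

Assumptions (A1), (A2) are in force throughout sections \ref{sec:2}--\ref{sec:5}.
In this section we define admissible controls, by two conditions on the linear
part of the closed loop. Lemmata \ref{lem:S} and \ref{lem:F} verify them for the
filter design, and lemma~\ref{lem:taps} for the pure delay design.

The transfer function from $w$ to $-u$ is
\begin{equation}
P(s)=\frac Kh\big(1-(1-ah)\Lambda(s)\big),
\end{equation}
where $\Lambda(s)=(1+h(s-A))^{-1}$ for the filter design. For the pure delay
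design, $\Lambda$ is replaced by
\begin{equation}\label{eq:Lm}
\Lambda_m(s)=\frac1{mh}\sum_{n=0}^{m^2}e^{-(s-A+1/h)n/m}.
\end{equation}
The closed loop transfer function from $\nabla F$ to $x$ is
\begin{equation}
G(s):=\Delta(s)^{-1}B(s),\qquad \Delta(s):=s-A+(1-\iota e^{-qs})P(s).
\end{equation}
Noninvasiveness is reflected in
\begin{equation}\label{eq:GG0}
G(i\nu)=G_0(i\nu)\qquad\text{for resonant }\nu .
\end{equation}
For any real $\nu$, define the \emph{detuning} $\psi\in(-\pi,\pi]$ by
$\iota e^{-i\nu q}=e^{-i\psi}$. Then $\nu_*:=\nu-\psi/q$ is resonant. For matrices
we write $\Rea G=(G+G^*)/2$ and $\Ima G=(G-G^*)/2i$. We abbreviate
\begin{equation}
c:=L-\ell+L\ell\,(g_+-g_-).
\end{equation}
By (A2), $(G_0-g_+)(G_0+g_-)\le0$ at resonances, that is,
\begin{equation}\label{eq:gpm}
G_0(i\nu_*)^2-(g_+-g_-)\,G_0(i\nu_*)\le g_+g_- .
\end{equation}

We call the control \emph{admissible} if it has the following two properties.
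\begin{itemize}
\item[(S)] $\Delta(s)$ is invertible for $\Rea s\ge0$.
\item[(F)] There are $\eta>0$ and $\theta\in\R$, with $|\theta|\le L+\ell$ and
$c\theta\le0$, such that $G=G(i\nu)$ satisfies, for all nonresonant $\nu$,
\begin{equation}\label{eq:F}
\Psi(\nu):=(L-\ell)\Rea G+L\ell\,G^*G-\theta\cot(\tfrac\psi2)\Ima G\ \le\ 1-\eta .
\end{equation}
\end{itemize}
By \eqref{eq:GG0} and (A2), $\Ima G$ vanishes at resonances. So $\Psi$ extends
continuously, and (F) implies
\begin{equation}\label{eq:Fres}
(L-\ell)G_0(i\nu_*)+L\ell\,G_0(i\nu_*)^2-\frac{2\theta}q\Rea G'(i\nu_*)\le1-\eta .
\end{equation}

\begin{lem}\label{lem:S}
The filter design satisfies \emph{(S)} whenever $ah<1$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
The matrix $A$ is unitarily diagonalizable. On the eigenspace of an eigenvalue
$i\alpha$, and with $\tilde s:=s-i\alpha$, we have
\begin{equation}\label{eq:Delta}
\Delta=\frac{\tilde s+a}{1+h\tilde s}\,(r+\kappa),
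\end{equation}
where
\begin{equation}
r:=\frac{\tilde s(1+h\tilde s)}{\tilde s+a}
=h\tilde s+(1-ah)\frac{\tilde s}{\tilde s+a},\qquad
\kappa:=K(1-\iota e^{-qs}).
\end{equation}
For $\Rea s\ge0$, both $r$ and $\kappa$ have nonnegative real part. We have
$\Rea r=0$ only for $s=i\alpha$, and $\Rea\kappa=0$ only if $s/i$ is resonant. By
(A2) these two cases exclude each other.
\end{proof}

\begin{lem}\label{lem:F}
For small $\varepsilon_0$, the filter design with gains \eqref{eq:region} satisfies
\emph{(F)}, with $\theta=-c/(2K)$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Constants $C$ will not depend on $K,a,h,\nu$ or $\varepsilon_0\le1$. Since
$1/K\le\varepsilon_0$, we have $|\theta|\le L+\ell$ for small $\varepsilon_0$. Choose
$\psi_0>0$ smaller than the modulus of the detuning of every $\alpha$ with
$i\alpha\in\operatorname{spec}A$. Let $s=i\nu$, so that $\kappa=K(1-e^{-i\psi})$.

First suppose $|\psi|\ge\psi_0$. Then $\Rea(r+\kappa)\ge K(1-\cos\psi_0)$, and
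$|1+h\tilde s|\le|\tilde s+a|/a$. Hence \eqref{eq:Delta} gives
$\|G\|\le C/(Ka)$, and $\Psi\le C\varepsilon_0$.

Now suppose $0<|\psi|\le\psi_0$. Then $|\tilde s|\ge1/C$ on each eigenspace. For
small $\varepsilon_0$ this implies
\begin{equation}
\Rea r=\frac{(1-ah)|\tilde s|^2}{|\tilde s|^2+a^2}\ge\frac12,\qquad
\Big|\frac{r-1}{\tilde s}\Big|
=\Big|\frac{h\tilde s^2-a}{\tilde s(\tilde s+a)}\Big|\le C\varepsilon_0 .
\end{equation}
We compare with the ideal filter $\Theta:=1/(1+\kappa)$. Since $\Rea\kappa\ge0$ and
$2K|\psi|/\pi\le|\kappa|\le K|\psi|$,
\begin{equation}
|\Theta|\le1,\qquad|1-\Theta|\le\min\{1,K|\psi|\},\qquad
|\psi\,\Theta|\le\frac CK\min\{1,K|\psi|\}.
\end{equation}
On each eigenspace,
\begin{equation}
\Delta^{-1}-\frac\Theta{\tilde s}
=\frac1{\tilde s}\Big(\frac r{r+\kappa}-\frac1{1+\kappa}\Big)
=\frac{r-1}{\tilde s}\cdot\frac{1-\Theta}{r+\kappa}.
\end{equation}
Moreover $\|G_0(i\nu)-G_0(i\nu_*)\|\le C|\psi|$. With $G_*:=G_0(i\nu_*)$ we obtain
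\begin{equation}\label{eq:err}
\|G(i\nu)-\Theta G_*\|\le C\varepsilon_0\min\{1,K|\psi|\}.
\end{equation}
Because $|\theta\cot(\psi/2)|\le|c|/(K|\psi|)$, replacing $G$ by $\Theta G_*$ in
\eqref{eq:F} changes $\Psi$ by at most $C\varepsilon_0$.

It remains to evaluate $\Psi$ for $\Theta G_*$. We have
\begin{equation}
\begin{aligned}
|\Theta|^{-2}&=1+2K(1+K)(1-\cos\psi),\\
\Rea\Theta&=\big(1+K(1-\cos\psi)\big)|\Theta|^2,\\
-\cot(\tfrac\psi2)\Ima\Theta&=K(1+\cos\psi)|\Theta|^2 .
\end{aligned}
\end{equation}
As $G_*$ is Hermitian and $2K\theta=-c$, the result is
\begin{equation}
|\Theta|^2L\ell\,\big(G_*^2-(g_+-g_-)G_*\big)
+|\Theta|^2(1-\cos\psi)\big(K(L-\ell)+\tfrac c2\big)G_* .
\end{equation}
The first term is at most $L\ell g_+g_-$, by \eqref{eq:gpm}. The second is at most
$C/K$, since $|\Theta|^2(1-\cos\psi)\le1/(2K^2)$. Thus
$\Psi\le L\ell g_+g_-+C\varepsilon_0$ for all $\nu$, and (A2) yields (F).
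\end{proof}

\begin{lem}\label{lem:taps}
If the filter design is admissible, then so is the pure delay design with the same
$K,a,h$ and all large $m$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
The $\Lambda_m$ are Riemann sums of
$h^{-1}\int_0^\infty e^{-(s-A+1/h)\vartheta}d\vartheta=\Lambda(s)$. They converge
locally uniformly in $\Rea s>-1/h$. Both $\Lambda_m$ and $\Lambda_m'$ are bounded on
$\Rea s\ge0$, uniformly in $m$. Hence $\Delta_m(s)=s+O(1)$ and $\Delta_m'(s)=O(1)$
there. So $\Delta_m$ is invertible for large $|s|$, uniformly in $m$. On the
remaining compact set $\Delta_m\to\Delta$ uniformly, and (S) follows.

We keep $\theta$. By \eqref{eq:GG0}, the last term of \eqref{eq:F} only involves a
difference quotient:
\begin{equation}
\cot(\tfrac\psi2)\Ima G_m(i\nu)
=\cot(\tfrac\psi2)\Ima\big(G_m(i\nu)-G_m(i\nu_*)\big).
\end{equation}
Since $G_m$ and $G_m'$ are $O(1/|\nu|)$, uniformly in $m$, so is $\Psi_m$. On bounded
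sets of frequencies $G_m\to G$ in $C^1$, and therefore $\Psi_m\to\Psi$ uniformly.
This gives (F) with a smaller $\eta$.
\end{proof}

\section{Absence of control-induced dynamics}\label{sec:3}

From now on the control is admissible. We show that it dies out along every bounded
solution. Lemma~\ref{lem:trap} provides a pointwise lower bound for a quadratic
expression in the signals. Condition (F) bounds the integral of the same expression
from above. Proposition~\ref{prop:conv} compares the two.

The closed loop is a retarded equation with a globally Lipschitz right hand side, so
its solutions exist for all $t\ge0$. For the standard theory we refer to
\cite{hvl93,die95}. The characteristic determinant of the linear part is
$\det\Delta(s)$, times a constant multiple of $\det(1+h(s-A))$ in the filter design.
By (S), the linear part is exponentially stable. Variation of constants gives
\begin{equation}\label{eq:volt}
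x(t)=x^0(t)+\int_0^tg(t-\tau)\,z(\tau)\,d\tau,\qquad z(t):=\nabla F(t,x(t)).
\end{equation}
The kernel $g$ has Laplace transform $G$, and $x^0$ depends only on the initial data.
Both are $O(e^{-\gamma t})$, for some fixed $\gamma\in(0,1/h)$.

\begin{lem}\label{lem:trap}
Fix $t$, and suppress it. For $x,x'\in\R^N$ put $z=\nabla F(x)$, $z'=\nabla F(x')$,
$w=x-x'$ and $v=z-z'$. Then, for $|\theta|\le L+\ell$,
\begin{equation}\label{eq:Q}
Q:=(v+\ell w)\cdot(Lw-v)+\theta\,(z+z')\cdot w\ \ge\ 2\theta\,\big(F(x)-F(x')\big).
\end{equation}
\end{lem}

\begin{proof}[\textbf{Proof.}]
The function $\tilde F=F+\ell|x|^2/2$ is convex with $(L+\ell)$-Lipschitz gradient.
Such functions satisfy
\begin{equation}
\tilde F(x)-\tilde F(x')\le\nabla\tilde F(x)\cdot w-\frac{|v+\ell w|^2}{2(L+\ell)};
\end{equation}
see \cite[theorem 2.1.5]{nes04}. Subtract
$\frac12(\nabla\tilde F(x)+\nabla\tilde F(x'))\cdot w$ from both sides. On the left,
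the quadratic part of $\tilde F$ drops out. Exchanging $x$ and $x'$ as well, we get
\begin{equation}
\big|F(x)-F(x')-\tfrac12(z+z')\cdot w\big|
\le\frac{(v+\ell w)\cdot(Lw-v)}{2(L+\ell)} .
\end{equation}
Multiplication by $2|\theta|$ gives \eqref{eq:Q}.
\end{proof}

\begin{prop}\label{prop:conv}
Claim (i) of theorem~\ref{thm:sys} holds for every admissible control. For autonomous
$F$, the $\omega$-limit set of a bounded solution consists of symmetric orbits, with
$y=0$.
\end{prop}

\begin{proof}[\textbf{Proof.}]
If $\nabla F$ is sublinear, then $|z|\le|x|/(2\|g\|_{L^1})+C$, and \eqref{eq:volt}
shows that $x$ is bounded.

Consider any bounded solution. Then $z,y,\dot x$ are bounded as well. We apply
lemma~\ref{lem:trap} with $x=x(t)$ and $x'=\iota x(t-q)$. By (A1), we have
$z'=\iota z(t-q)$ and $F(t,x')=F(t-q,x(t-q))$. So $w$ is the control signal,
$v(t)=z(t)-\iota z(t-q)$, and the right hand side of \eqref{eq:Q} telescopes:
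\begin{equation}\label{eq:lower}
\int_q^TQ\,dt\ge-C .
\end{equation}
Here and below, $C$ does not depend on $T>q$.

Let $z_T$ equal $z$ on $[0,T]$, and zero elsewhere. Put $x_T:=g*z_T$. Define
$w_T,v_T,Q_T$ from $x_T,z_T$ by the same formulas as $w,v,Q$. The Fourier transforms
of $v_T$, of $w_T$, and of $z_T+\iota z_T(\cdot-q)$ are
\begin{equation}
(1-e^{-i\psi})\hat z_T,\qquad(1-e^{-i\psi})G\hat z_T,\qquad(1+e^{-i\psi})\hat z_T .
\end{equation}
Note that $(1+e^{i\psi})(1-e^{-i\psi})=i\cot(\psi/2)\,|1-e^{-i\psi}|^2$. Plancherel's
theorem and (F) therefore give
\begin{equation}
\int_\R Q_T\,dt=\frac1{2\pi}\int_\R\hat v_T^*\,(\Psi-1)\,\hat v_T\,d\nu
\le-\eta\int_\R|v_T|^2dt .
\end{equation}
On $[q,T]$ we have $v_T=v$ and, by \eqref{eq:volt}, $|Q_T-Q|\le Ce^{-\gamma t}$.
Moreover $Q_T$ vanishes for $t<0$, is bounded on $[0,q]$, and is at most
$Ce^{-\gamma(t-T)}$ in modulus for $t\ge T$. With \eqref{eq:lower} this yields
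\begin{equation}
\eta\int_q^T|v|^2dt\le C .
\end{equation}
Since $v$ is uniformly continuous, $v(t)\to0$. By \eqref{eq:volt},
\begin{equation}
w(t)=\int_q^tg(t-\tau)\,v(\tau)\,d\tau+O(e^{-\gamma t})\longrightarrow0 .
\end{equation}
Hence $y\to0$ and $u\to0$. The translates $x(\cdot+2qn)$ are precompact by the
Arzel\`a--Ascoli theorem. Each limit is symmetric, and solves \eqref{eq:sys} with
$u=0$. For autonomous $F$ the same applies to translates by arbitrary times.
\end{proof}

\section{Unstable dimensions under control}\label{sec:4}

Fix a symmetric solution $x_*$. Its Hessian $\rho$ is a $q$-periodic symmetric matrix.
We linearize the closed loop at $x_*$, replace $\rho$ by $\mu\rho$, and raise $\mu$
from $0$ to $1$. Lemma~\ref{lem:circle} shows that multipliers can cross the unit
circle only at $1$. Lemma~\ref{lem:cross} shows that they cross outwards.

Let $M_\mu$ be $\iota$ times the time-$q$ evolution operator of this linear system.
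It is norm continuous in $\mu$, and one of its powers is compact. The Floquet
multipliers of $x_*$ are the eigenvalues of $M_1^2$. By (S), the spectral radius of
$M_0$ is less than $1$.

Let $\mathcal H$ be the Hilbert space of complex symmetric functions, with the
$L^2(0,q)$ scalar product, linear in the first slot. It is spanned by the resonant
Fourier modes. For $\Rea\sigma>-\gamma$ define
\begin{equation}
\cG(\sigma)\varphi:=\int_0^\infty g(\tau)\,e^{-\sigma\tau}\varphi(\cdot-\tau)\,d\tau .
\end{equation}
This operator multiplies the mode of frequency $\nu_*$ by $G(\sigma+i\nu_*)$. It is
compact and analytic in $\sigma$. By \eqref{eq:GG0} and (A2), $\cG(0)$ is
self-adjoint. We abbreviate $\cG':=\cG'(0)$.

An eigenvalue $e^{q\sigma}$ of $M_\mu$ gives a solution $e^{\sigma t}\varphi(t)$ on
$\R$, with $\varphi\in\mathcal H$. For $\Rea\sigma>-\gamma$, variation of constants from
$-\infty$ shows
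\begin{equation}\label{eq:eig}
\varphi=\cG(\sigma)z,\qquad z:=\mu\rho\varphi .
\end{equation}
Here $\varphi\ne0$, because the filter variable alone decays at rate $1/h>\gamma$. Hence
$z\ne0$. For $\sigma=0$ the signal $w$ vanishes, and then so do $y$ and $u$. Comparison
with \eqref{eq:mu} gives
\begin{equation}
\dim\ker(M_\mu-1)=d(\mu).
\end{equation}
Since $\cG(0)\rho$ is compact, $d(\mu)\ne0$ for only finitely many $\mu\in[0,1]$.
Finally, $\langle z,\varphi\rangle$ is real, and $(\mu\rho+\ell)(L-\mu\rho)\ge0$ implies
\begin{equation}\label{eq:sector}
\|z\|^2\le(L-\ell)\langle z,\varphi\rangle+L\ell\,\|\varphi\|^2 .
\end{equation}

\begin{lem}\label{lem:circle}
For $0\le\mu\le1$, the operator $M_\mu$ has no eigenvalue on the unit circle other
than $1$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Suppose \eqref{eq:eig} holds with $\sigma=i\delta$ and $e^{q\sigma}\ne1$. All frequencies
$\nu_*+\delta$ have the same detuning $\psi\ne0$. Apply \eqref{eq:F} to each Fourier
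coefficient of $z$, and sum. The cotangent term sums to a multiple of
$\Ima\langle\varphi,z\rangle=0$. Thus the right hand side of \eqref{eq:sector} is at most
$(1-\eta)\|z\|^2$. This contradicts $z\ne0$.
\end{proof}

\begin{lem}\label{lem:cross}
Let $0<\mu_0\le1$ and $d(\mu_0)>0$. Then the eigenvalue $1$ of $M_{\mu_0}$ is
semisimple. For $\mu$ near $\mu_0$, the eigenvalues of $M_\mu$ near $1$ lie inside the
unit circle if $\mu<\mu_0$, and outside if $\mu>\mu_0$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Let $\varphi=\cG(0)z\ne0$, with $z=\mu_0\rho\varphi$. By \eqref{eq:gpm},
$$\|\varphi\|^2\le(g_+-g_-)\langle z,\varphi\rangle+g_+g_-\|z\|^2 .$$
Insertion into \eqref{eq:sector} gives
$c\,\langle z,\varphi\rangle\ge(1-L\ell g_+g_-)\|z\|^2>0$. Next apply \eqref{eq:Fres} to the
Fourier coefficients of $z$, sum, and use \eqref{eq:sector} again. This gives
$\theta\Rea\langle\cG'z,z\rangle\ge\frac q2\eta\|z\|^2>0$. In particular $c\theta\neq0$, and so
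$c\theta<0$. We conclude
\begin{equation}\label{eq:sign}
\langle\cG'z,z\rangle\ne0,\qquad
\Rea\frac{\langle\rho\varphi,\varphi\rangle}{\langle\cG'z,z\rangle}<0 .
\end{equation}

A Jordan chain would give a solution $t\varphi(t)+\varphi_1(t)$, with such a $\varphi$ and
with $\varphi_1\in\mathcal H$. Variation of constants yields
$\varphi_1=\mu_0\cG(0)\rho\varphi_1+\cG'z$. Take the scalar product with $z$. Since $\cG(0)$
and $\rho$ are self-adjoint, the terms with $\varphi_1$ cancel. Then
$\langle\cG'z,z\rangle=0$, contrary to \eqref{eq:sign}.

Now let $(\mu_n,\sigma_n,\varphi_n)$ solve \eqref{eq:eig}, with $\mu_n\to\mu_0$,
$\mu_n\ne\mu_0$, $\sigma_n\to0$, and $\|\varphi_n\|=1$. By compactness, a subsequence of
$\varphi_n$ converges to some $\varphi$ as above. With $z_n:=\mu_n\rho\varphi_n$ we have
\begin{equation}
\langle\varphi_n,z\rangle=\langle\cG(\sigma_n)z_n,z\rangle
=\langle z_n,\varphi\rangle+\sigma_n\big(\langle\cG'z,z\rangle+o(1)\big).
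\end{equation}
Because $\langle\varphi_n,z\rangle-\langle z_n,\varphi\rangle
=(\mu_0-\mu_n)\langle\rho\varphi_n,\varphi\rangle$, it follows that
\begin{equation}
\frac{\sigma_n}{\mu_n-\mu_0}\longrightarrow
-\frac{\langle\rho\varphi,\varphi\rangle}{\langle\cG'z,z\rangle}.
\end{equation}
By \eqref{eq:sign}, $\Rea\sigma_n$ eventually has the sign of $\mu_n-\mu_0$. The sequence was
arbitrary, so the crossing claim follows.
\end{proof}

\begin{cor}\label{cor:index}
Claim (ii) of theorem~\ref{thm:sys} holds for every admissible control.
\end{cor}

\begin{proof}[\textbf{Proof.}]
Count the eigenvalues of $M_\mu$ outside the unit circle. The count is zero at $\mu=0$. By
lemma~\ref{lem:circle} it is locally constant where $d(\mu)=0$. By lemma~\ref{lem:cross} it is
continuous from the left at every $\mu_0$, and increases by $d(\mu_0)$ just after $\mu_0$. Its
value at $\mu=1$ is therefore $\ind(x_*)$. Since $-1$ is not an eigenvalue of $M_1$, the
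statements about the unit circle carry over to $M_1^2$.
\end{proof}

\section{Stable sets of unstable orbits}\label{sec:5}

Let $F$ be autonomous, and let $S_t$ denote the closed loop semiflow on $\cX$. It is $C^1$ in
the initial data, and jointly $C^1$ for $t$ beyond the longest delay $\bar\tau$. A semiflow could
collapse an open set into a stable manifold. Lemma~\ref{lem:dense} prevents this, and
lemma~\ref{lem:meager} draws the consequence. We consider two cases:
\begin{itemize}
\item[(a)] the pure delay design for \eqref{eq:sys}, with $m+q>\max\tau_j$;
\item[(b)] the filter design for \eqref{eq:plant}, with $q=p_k/2<1$.
\end{itemize}

\begin{lem}\label{lem:dense}
In both cases there is a dense set of $\bx\in\cX$ such that $DS_t(\bx)$ has dense range for all
$t\ge0$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Along any solution, the linearized equation has the form
\begin{equation}
\dot\xi(t)=C(t)\,\xi(t-\bar\tau)+\ldots
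\end{equation}
The dots, and the filter equation, involve only delays up to $\bar\tau-\epsilon$, for some fixed
$\epsilon>0$. In case (a), $C$ is a constant invertible matrix. In case (b), $\bar\tau=1$ and
$C(t)=\lambda f'(x(t-1))$.

Let $0<t_1-t_0\le\epsilon$, and suppose $C(t)$ is invertible for a dense set of $t\in[t_0,t_1]$. We
claim that the evolution operator from $t_0$ to $t_1$ has dense range. Prescribe a $C^1$ function
$\xi$ on $[t_1-\bar\tau,t_1]$. In case (b), also prescribe the final filter value, and solve the
filter equation backwards to $t_0$. Extend $\xi$ continuously to $[t_0-\bar\tau,t_1]$. Then $\xi$
solves the equation on $[t_0,t_1]$ up to a continuous additive defect $e(t)$. Divide $[t_0,t_1]$ into
short intervals $I$. In the interior of each, choose a bump $b_I\ge0$ of integral one, supported where
$C$ is invertible. Add $C(t)^{-1}b_I(t)\int_Ie$ to $\xi(t-\bar\tau)$. This affects no other term. The
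new defect has integral zero over each $I$, so its primitive is at most $2\max|I|\,\sup|e|$. By
Gronwall's inequality, the true solution with the modified initial data ends arbitrarily close to the
prescribed state. The claim follows.

Compositions of bounded operators with dense range have dense range. This settles case (a). In case
(b), let $\mathcal R_n$ be the set of $\bx$ for which $x$ is constant on no subinterval of
$[-1,n\epsilon]$. The set $\mathcal R_0$ is residual. Suppose $\mathcal R_n$ is residual, and let
$\bx\in\mathcal R_n$. Since $f'$ vanishes on no interval, $C(t)\ne0$ on a dense subset of
$[0,n\epsilon+1]$. So $DS_t(\bx)$ has dense range for $t\le(n+1)\epsilon$. For rational $t_1<t_2$ in
$[n\epsilon,(n+1)\epsilon]$, the $C^1$ function $\bx\mapsto x(t_2)-x(t_1)$ therefore has nonzero
derivative on the dense set $\mathcal R_n$. Its zero set is closed and nowhere dense. Hence
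$\mathcal R_{n+1}$ is residual. The intersection of all $\mathcal R_n$ is the desired set.
\end{proof}

\begin{lem}\label{lem:meager}
In both cases, let $\Gamma$ be a symmetric orbit with $E\ge1$. Then the set of initial data whose
solutions converge to $\Gamma$ is meager.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Fix $\bx_*\in\Gamma$ and an integer $n$ with $2qn>\bar\tau$. If $\Gamma$ is an equilibrium, put
$\Pi:=S_{2qn}$. Otherwise let $\Pi$ map a neighborhood of $\bx_*$ in $\cX$ to a transverse hyperplane
through $\bx_*$, along the semiflow and in a time near $2qn$. Then $\Pi$ is $C^1$ and fixes $\bx_*$.
Its derivative there is compact and has an eigenvalue outside the unit circle.

Let $P^u$ be the spectral projection for all such eigenvalues, and $P^s:=1-P^u$. Choose a norm in which
$D\Pi(\bx_*)$ expands the range of $P^u$ by at least $\beta_1$, and the range of $P^s$ by at most
$\beta_2$, where $1<\beta_2<\beta_1$. Let $W$ be the closed set of points whose $\Pi$-iterates all stay
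in a small closed ball around $\bx_*$. Then
\begin{equation}\label{eq:cone}
|P^u(\bx-\bx')|\le|P^s(\bx-\bx')|\qquad\text{for all }\bx,\bx'\in W .
\end{equation}
Indeed the opposite inequality would persist under $\Pi$, and force geometric growth of the difference.

A solution which converges to $\Gamma$ comes arbitrarily close to $\bx_*$ at large rational times. Its
later returns to the hyperplane stay close to $\bx_*$, because this is an isolated intersection point
with $\Gamma$. So its initial data lie in one of the closed sets $S_t^{-1}(W)$, with $t$ rational.

Suppose one of these sets has an interior point. By lemma~\ref{lem:dense}, it then has an interior
point $\bx$ where $DS_t(\bx)$ has dense range. Choose $e\in\cX$ with
$|P^uDS_t(\bx)e|>|P^sDS_t(\bx)e|$. For small $\delta>0$, the points $S_t(\bx)$ and $S_t(\bx+\delta e)$
violate \eqref{eq:cone}. Hence all these sets are nowhere dense.
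\end{proof}

\begin{cor}\label{cor:generic}
In both cases, the hypotheses of theorem~\ref{thm:sys}(iii) imply its conclusions, including the
open and dense basin, for every admissible control.
\end{cor}

\begin{proof}[\textbf{Proof.}]
By proposition~\ref{prop:conv}, every $\omega$-limit set is a connected subset of a finite union of
disjoint compact orbits. So every solution converges to a single symmetric orbit. By
corollary~\ref{cor:index} and lemma~\ref{lem:meager}, the orbits of positive index attract a meager
set. By Baire's theorem, orbits of index zero exist and attract a dense set. They are nondegenerate.
By corollary~\ref{cor:index}, all their multipliers lie inside the unit circle, except for the simple
trivial multiplier of a nonconstant orbit. They are therefore exponentially stable, with asymptotic
phase \cite[chapter XIV]{die95}, and their basins are open.
\end{proof}

\section{The Kaplan--Yorke orbits}\label{sec:6}

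We return to \eqref{eq:plant}, with a soft spring $f$ and with $\lambda/\lambda_k>0$. Let $\iota=-1$ and
$q=p_k/2$. The control plays no role in this section. Lemma~\ref{lem:KY} lists the symmetric solutions,
by the classical reduction of \cite{ky74}. Lemma~\ref{lem:ind} shows that, beyond the bifurcation point,
all except $x_k$ have positive index.

Since $1=kq+q/2$, a symmetric function satisfies $x(t-1)=(-1)^kx(t-q/2)$. Put
$Z(t)=(X(t),Y(t)):=(x(t),x(t-q/2))$, and let $J(X,Y):=(-Y,X)$ be the rotation by $\pi/2$. Symmetric
solutions then correspond bijectively to solutions of
\begin{equation}\label{eq:planar}
\dot X=-|\lambda|f(Y),\qquad\dot Y=|\lambda|f(X),\qquad Z(t+q/2)=JZ(t).
\end{equation}
The planar flow commutes with $J$ and preserves $\Phi(X)+\Phi(Y)$. In the same way, symmetric solutions
of \eqref{eq:mu} correspond to solutions of
\begin{equation}\label{eq:planarlin}
\dot\zeta=\mu|\lambda|\,J\operatorname{diag}\big(f'(X),f'(Y)\big)\,\zeta,\qquad
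\zeta(q/2)=J\zeta(0).
\end{equation}
The condition at $t=0$ suffices here, because $J^{-1}\zeta(t+q/2)$ solves the same linear equation.

\begin{lem}\label{lem:KY}
The nonzero symmetric solutions form one orbit $\Gamma_j$ for each integer $j\ge0$ with
$(4j+1)\omega_k<|\lambda|$. The orbit $\Gamma_j$ has minimal period $p_k/(4j+1)$ and is nondegenerate. In
particular, $\Gamma_0$ is the orbit $x_k$.
\end{lem}

\begin{proof}[\textbf{Proof.}]
Let $Z\ne0$ solve \eqref{eq:planar}. It is not constant, and both components have zeros. We first show
$|X|,|Y|<x_0$, in case $x_0<\infty$. At a zero of $Y$, \eqref{eq:soft} gives
$\Phi(X)+\Phi(Y)\le\Phi(x_0)$. If $|X|=x_0$ at some time, then $\Phi(Y)=0$ is minimal and $f(Y)=0$. Then
$Z$ is an equilibrium, which is impossible. The same argument applies to $Y$.

Thus $Z$ runs along the level curve through $(\alpha,0)$, for some $0<\alpha<x_0$. These curves are closed
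and star-shaped. In polar coordinates $(R,\chi)$ they are graphs $R=R(\alpha,\chi)$, with
$\partial_\alpha R>0$. The angular velocity is
\begin{equation}
\Omega=|\lambda|\,\big(Xf(X)+Yf(Y)\big)/R^2>0 ,
\end{equation}
and
\begin{equation}
R^3\,\partial_R\Omega=|\lambda|\,\big(X^2f'(X)-Xf(X)+Y^2f'(Y)-Yf(Y)\big).
\end{equation}
By \eqref{eq:soft}, this is nonpositive, and negative somewhere on each curve. The minimal period
$T(\alpha)=\int_0^{2\pi}d\chi/\Omega$ therefore satisfies
\begin{equation}
T'(\alpha)>0,\qquad T(0+)=2\pi/|\lambda| .
\end{equation}
Moreover $T\to\infty$ for $\alpha\to x_0$. If $x_0<\infty$, this is because $(x_0,0)$ is an equilibrium. If
$x_0=\infty$, it is because $X$ covers the distance $\alpha$ at speed $o(\alpha)$.

By symmetry, $Z(t+T/4)=JZ(t)$. The last condition in \eqref{eq:planar} is thus equivalent to
$q/2=(4j+1)T/4$ for some $j\ge0$, that is, to $T(\alpha)=p_k/(4j+1)$. This gives the list of orbits.

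Let $Z(t;\alpha)$ start at $(\alpha,0)$. Differentiate $Z((4j+1)T(\alpha)/4;\alpha)=JZ(0;\alpha)$ with
respect to $\alpha$. On $\Gamma_j$ we obtain
\begin{equation}
\partial_\alpha Z(q/2)-J\partial_\alpha Z(0)=-\tfrac{4j+1}4\,T'(\alpha)\,\dot Z(q/2)\ne0 .
\end{equation}
The solutions $\partial_\alpha Z$ and $\dot Z$ form a basis for the linear equation in
\eqref{eq:planarlin}, at $\mu=1$. Only the multiples of $\dot Z$ satisfy the boundary condition.
\end{proof}

\begin{lem}\label{lem:ind}
If $|\lambda|>\omega_k$, then the zero solution and all $\Gamma_j$ with $j\ge1$ have positive index.
\end{lem}

\begin{proof}[\textbf{Proof.}]
For $Z=0$, problem \eqref{eq:planarlin} has nonzero solutions at $\mu=\omega_k/|\lambda|<1$.

Consider $\Gamma_j$. Let $\zeta$ solve the linear equation in \eqref{eq:planarlin}, starting from the unit
vector with polar angle $\chi$. Let $\Xi(\mu,\chi)$ be the angle swept by $\zeta$ during $[0,q/2]$. The flow
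preserves area, so
\begin{equation}\label{eq:area}
1+\partial_\chi\Xi=|\zeta(q/2)|^{-2}.
\end{equation}
We have $\Xi(0,\cdot)=0$. At $\mu=1$, the solution $\dot Z$ is never parallel to $Z$, because $\Omega>0$. The
angle between the two returns to its initial value at $t=q/2$. Hence $\dot Z$ sweeps the same angle
$(4j+1)\pi/2>\pi/2$ as $Z$ does. By continuity, $\max_\chi\Xi(\mu,\chi)=\pi/2$ for some $0<\mu<1$. At a
maximizing $\chi$, \eqref{eq:area} gives $|\zeta(q/2)|=1$. Therefore $\zeta(q/2)=J\zeta(0)$, and $d(\mu)\ge1$.
\end{proof}

\section{Proof of theorems \ref{thm:main} and \ref{thm:sys}}\label{sec:7}

We begin with theorem~\ref{thm:sys}. By lemmata \ref{lem:S} and \ref{lem:F}, the filter design is admissible
in the region \eqref{eq:region}. By lemma~\ref{lem:taps}, so is the pure delay design for $m\ge m_0$. We
enlarge $m_0$ so that $m_0+q>\max\tau_j$. These choices involve $F$ only through $L$ and $\ell$. Claims (i)
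and (ii) are proposition~\ref{prop:conv} and corollary~\ref{cor:index}. Claim (iii) for the pure delay design
is corollary~\ref{cor:generic}. The index does not depend on the control. So orbits of index zero exist for
the filter design as well, and they are exponentially stable by (ii).

For theorem~\ref{thm:main}, write \eqref{eq:plant} in the form \eqref{eq:sys} with
\begin{equation}
N=1,\quad A=0,\quad B(s)=(-1)^{k+1}e^{-s},\quad F=|\lambda|\Phi,\quad\iota=-1,\quad q=\pi/\omega_k .
\end{equation}
Assumption (A1) holds because $f$ is odd and $-\ell\le|\lambda|f'\le L$. The resonant frequencies are
$n\omega_k$, with $n$ odd. Since $e^{-i\omega_k}=(-1)^{k+1}i$, we find
\begin{equation}
G_0(in\omega_k)=\frac{(-1)^{(n-1)/2}}{n\,\omega_k}\in
\Big[-\frac1{3\omega_k},\,\frac1{\omega_k}\Big].
\end{equation}
Hence (A2) holds with $g_+=1/\omega_k$ and $g_-=1/(3\omega_k)$, by \eqref{eq:three}. Neither $B$ nor $q$
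depends on $f$ or $|\lambda|$, so neither do $\varepsilon_0$ and $m_0$. The gradient $|\lambda|f$ is sublinear
by \eqref{eq:soft}.

By proposition~\ref{prop:conv}, all solutions are bounded and $u\to0$. Their connected $\omega$-limit sets
consist of symmetric orbits. By lemma~\ref{lem:KY}, these are zero and the finitely many $\Gamma_j$. This gives
(i). For $|\lambda|\le\omega_k$ the list contains only zero, which gives (ii).

Finally let $|\lambda|>\omega_k$. By lemma~\ref{lem:ind}, the only possible orbit of index zero is
$\Gamma_0=x_k$. It is nondegenerate by lemma~\ref{lem:KY}. Since $k\ge1$, we have $q<1$, and the two designs
fall under cases (a) and (b) of section~\ref{sec:5}. Corollary~\ref{cor:generic} now shows that $x_k$ does have
index zero, that it is exponentially stable with asymptotic phase, and that its basin is open and dense. This
is claim (iii). \qed

\end{document}
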